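# Listing the Maximal Common Subsequences of $k$ Strings with Fixed-Parameter Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *Maximal Common Subsequence* (MCS) of $k$ strings is a common subsequence into which no character can be inserted. For two strings, the set of MCSs can be indexed and listed efficiently. For $k$ strings of length at most $n$, the known enumeration algorithms spend $n^{\Theta(k)}$ time before their first output, as dynamic programming does for the Longest Common Subsequence (LCS). For LCS, an exponent growing with $k$ is unavoidable unless FPT = W[1]. We prove that it is avoidable for MCSs: over any alphabet, they can be listed deterministically with delay $k^{O(k)}n^{O(1)}$, preprocessing included. The Exponential Time Hypothesis excludes delay $2^{o(k)}n^{O(1)}$. The same delay holds for mining the closed frequent subsequences of a database of $k$ sequences.

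## 1 Introduction

A common subsequence of strings $X_1,\dots,X_k$ is *maximal* if no longer common subsequence contains it. The MCSs form the smallest set of common subsequences that accounts for all the others, and the LCSs are its longest elements. For instance, `CATG`, `GCAT` and `GCTAT` have the two MCSs `CAT` and `G`, and their only LCS says nothing about the shared `G`.

The LCS of many strings is NP-hard [14] and W[1]-hard in the parameter $k$ [15]. It has no $O(n^{k-\epsilon})$ algorithm under the Strong Exponential Time Hypothesis [1]. One MCS, by contrast, can be found in polynomial time for any $k$ [10]. This contrast is a main reason to study MCSs, and it was one of the motivations of Conte, Grossi, Punzi and Uno [7] for their polynomial-size index of the MCSs of two strings.

It was not known whether the advantage extends from one MCS to all of them. Buzzega, Conte, Kobayashi, Kurita and Punzi [4] ruled out output-polynomial enumeration for unbounded $k$, unless P = NP. Their algorithm has delay $O(kn^{2k+1})$ after $O(k|\Sigma|n^k)$ preprocessing. The obstacle is that the prefixes of common subsequences may end at $n^{\Omega(k)}$ different tuples of positions, even when there are few MCSs. We remove the dependence of the exponent on $k$. Our contributions are as follows, where every $O(\cdot)$ hides an absolute constant.

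- We list all MCSs with delay $k^{O(k)}n^{O(1)}$, which also bounds the time before the first output and after the last. The delay is thus polynomial for up to $O(\log n/\log\log n)$ strings.
- We decide whether there are more than $q$ MCSs in time $(q+1)k^{O(k)}n^{O(1)}$. To our knowledge, no fixed-parameter algorithm was known even for $q=1$.
- We list the closed frequent subsequences of $k$ sequences, for any frequency threshold, with the same delay.

The index of [7] merges prefixes that behave identically. We merge prefixes that merely end close to each other, keeping one representative for a whole box of positions. Replacing a prefix $u$ by its representative $u'$ can lose a solution $uv$, but only when $u'v$ lies inside an MCS that we have already found. That MCS contains $v$ together with some extra characters. If the box is well chosen, the extra characters can be recognized from the input strings and $O(k\log\log n)$ bits of advice, so $v$ can be read off a known solution.

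Section 2 gives the combinatorial tools. Section 3 builds a dictionary of the words that can be read off known solutions. Section 4 gives the algorithm and proves the main result, Theorem 11. Our output order is not lexicographic, our space is not fixed-parameter bounded, and for $k=2$ the specialized algorithms are faster.

**Related work.** MCSs were introduced by Fraser, Irving and Middendorf [9], and Sakai [16] showed how to find one quickly. For two strings, polynomial-delay enumeration is due to Conte et al. [6], cubic-size DAGs appear in [7, 11], and [3] gives a practical index. The closest earlier work is [4]. Fixed-parameter delay was formalized in [8], and closed subsequences are a standard target of sequence mining [18].

We borrow several ideas. Deriving new maximal solutions from known ones goes back at least to [13]. Our thresholds, which record when an insertion becomes impossible, are related to the *swings* of [6, 7]. We also use heavy paths [17], the logarithmic method [2], and the standard queue that turns a bound on incremental time into a bound on delay (see [5]).

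**Preliminaries.** [*String notation*] The strings $X_1,\dots,X_k$ are nonempty and have length at most $n$, with $k,n\ge2$. We may take $\Sigma$ to be the set of characters of $X_1$, so $|\Sigma|\le n$. We write $v\subset w$ if $v$ is a subsequence of $w$, equality allowed. A word is *common* if it is a subsequence of every $X_i$. Trying single insertions extends any common word to an MCS in polynomial time.

Let $X_i(a..b]$ consist of characters $a+1,\dots,b$ of $X_i$. Let $f_i(a,w)$ be the least $b$ with $a\le b\le|X_i|$ and $w\subset X_i(a..b]$, or $\infty$ if there is none. Let $g_i(w)$ be the largest $a$ with $f_i(a,w)<\infty$, or $-\infty$ if there is none. Put
$$p(w)=(f_i(0,w))_{i\le k},\qquad g(w)=(g_i(w))_{i\le k}.$$
Vectors are compared coordinatewise. A word $w$ *fits after* a point $x\in\mathbb N^k$ if $x\le g(w)$. We use these facts without comment:

- $f_i(a,w)$ is nondecreasing in $a$, and $f_i(a,vw)=f_i(f_i(a,v),w)$.
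- $vw$ fits after $x$ iff $f_i(x_i,v)\le g_i(w)$ for all $i$. In particular, $uv$ is common iff $v$ fits after $p(u)$.
- $v\subset w$ implies $g(w)\le g(v)$.

[*Known solutions*] Our algorithm keeps a list of *known* MCSs. A word is *covered* if it is a subsequence of a known MCS. A *known suffix* is a suffix, possibly empty, of a known MCS. Cutting a known MCS after the leftmost embedding of $u$ shows that
$$uv\text{ covered}\ \Longrightarrow\ \text{some known suffix } S \text{ has } v\subset S \text{ and } p(u)\le g(S)\le g(v).\tag{1}$$

[*Interval notation*] Let $\lambda=\lceil\log_2(n+2)\rceil$. A *dyadic interval* is a set $\{a2^s,\dots,(a+1)2^s-1\}\subseteq\{0,\dots,2^\lambda-1\}$. A *box* is a product $I=I_1\times\dots\times I_k$ of dyadic intervals, and its *corner* is $m(I)=(\max I_i)_{i\le k}$. A nonempty intersection of boxes is a box. A quantity is *small* if it is at most $n^{O(1)}(k\lambda)^{O(k)}$.

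## 2 Structure of MCSs

### 2.1 A DAG of Size $n^{O(k)}$

We first state the direct extension to $k$ strings of the graph of Hirota and Sakai [11], which rests on Sakai's characterization of maximality [16]. We use it only after finding enough solutions to pay for it. Let $M_0=(n+1)^{2k}$.

**Lemma 1.** *After $M_0(kn)^{O(1)}$ preprocessing time, the MCSs can be listed with delay $(kn)^{O(1)}$.*

*Proof.* The nodes are the pairs $(x,y)$ with $0\le x\le y\le g(\varepsilon)$ such that no character occurs in all the $X_i(x_i..y_i]$. A word $T$ is an MCS iff $(p(u),g(v))$ is a node for every factorization $T=uv$.

Draw an edge labeled $c$ from $(x,y)$ to $(x',y')$ when, for every $i$, position $x'_i$ is the first occurrence of $c$ after $x_i$, and $y_i+1$ is the last occurrence of $c$ at or before $y'_i$. Call $(x,y)$ a source if $x=0$ and a target if $y=g(\varepsilon)$. A source-to-target path spelling $T$ visits exactly the pairs $(p(u),g(v))$ with $T=uv$. Hence these paths are in bijection with the MCSs.

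An edge is determined by $(x,y',c)$, so there are at most $M_0n$ edges. Delete the nodes that reach no target, and list the paths by depth-first search. ∎

### 2.2 Frames

For an integer $0\le a\le n$, let $\mathrm{Fr}(a)$ be the set of left halves of the $\lambda$ dyadic intervals of size at least two that contain $a$. For a point $z$, let $\mathrm{Fr}(z)$ be the set of the $\lambda^k$ boxes $I$ with $I_i\in\mathrm{Fr}(z_i)$ for all $i$.

If $v$ fits after $x$, the *frame* $F(x,v)$ is the box whose $i$-th side is the largest dyadic interval that contains $x_i$ and has maximum at most $g_i(v)$. For example, $x_i=9$ and $g_i(v)=12$ give the side $\{8,\dots,11\}$.

A box $I'$ is a *$c$-child* of $I$ if, for each $i$, either $I'_i=I_i$ or $I'_i\in\mathrm{Fr}(\ell_i-1)$. Here $\ell_i$ is the last occurrence of $c$ in $X_i$ at or before $\max I_i$, and the second option requires that it exists. A box has at most $(\lambda+1)^k$ $c$-children.

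**Lemma 2.** *Let $I=F(x,v)$.*

*(a) The word $v$ fits after every point of $I$.*

*(b) If $x'\le z\le g(v)$ for some $x'\in I$, then $I\in\mathrm{Fr}(z)$. In particular, $I\in\mathrm{Fr}(g(v))$.*

*(c) If $cv$ fits after $x$, then $F(x,cv)$ is a $c$-child of $I$.*

*Proof.* Part (a) holds by definition.

For (b), since $2^\lambda-1>n$, the side $I_i$ is a half of a larger dyadic interval. That interval has maximum greater than $g_i(v)\ge\max I_i$. So $I_i$ is its left half, and it contains all integers from $\min I_i$ to $g_i(v)$, including $z_i$.

For (c), note that $g_i(cv)+1$ is the last occurrence of $c$ at or before $g_i(v)$. If $g_i(cv)\ge\max I_i$, the $i$-th side does not change. Otherwise this occurrence is at most $\max I_i\le g_i(v)$, so it is $\ell_i$. Part (b), applied to $cv$, puts the new side in $\mathrm{Fr}(\ell_i-1)$. ∎

### 2.3 Thresholds and Greedy Filling

Fix a box $I$ with corner $m$. The *$i$-th threshold* of a word $w$ is
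$$\theta_i^I(w)=\min\{a\ge0:\ f_i(a,w)=f_i(m_i,w)\},$$
where equality of two infinite values is allowed. The next lemma locates the threshold of an impossible insertion. The threshold itself depends only on the part of the word up to the inserted character.

**Lemma 3.** *Suppose that $v_1v_2$ fits after $m$, that $x\le m$, and that $g_i(v_1cv_2)<x_i$. Then*
$$g_i(v_1cv_2)<\theta_i^I(v_1c)\le x_i.$$

*Proof.* The hypotheses give
$$f_i(x_i,v_1)\le f_i(m_i,v_1)\le g_i(v_2)<f_i(x_i,v_1c).$$
So $X_i$ has no $c$ after position $f_i(x_i,v_1)$ and at or before $f_i(m_i,v_1)$. Hence $f_i(x_i,v_1c)=f_i(m_i,v_1c)$, and $\theta:=\theta_i^I(v_1c)\le x_i$. Moreover, $f_i(\theta,v_1c)=f_i(x_i,v_1c)>g_i(v_2)$, which means that $g_i(v_1cv_2)<\theta$. ∎

A word $v$ is *rigid for* $x$ if $v$ fits after $x$, but $v_1cv_2$ does not for any character $c$ and any factorization $v=v_1v_2$ with $v_1\ne\varepsilon$. A rigid word can therefore admit insertions only before its first character.

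We fill that remaining gap greedily. If $w$ fits after $x$, put $y_0(x,w)=\varepsilon$. Among the words $y$ obtained by inserting one character into $y_s(x,w)$, let $y_{s+1}(x,w)$ be the lexicographically least for which $yw$ fits after $x$. The sequence ends when there is no such word.

**Lemma 4.** *If $y=y_s(x,w)$ and $x\le x'\le g(yw)$, then $y=y_s(x',w)$.*

*Proof.* Each of the first $s$ choices made for $x$ is a subsequence of $y$, so it is admissible for $x'$. Each word rejected for $x$ is also rejected for $x'\ge x$. By induction, the two sequences agree up to index $s$. ∎

## 3 A Dictionary Built from Known Solutions

### 3.1 Decoders and Cells

A *decoder* is a triple $(S,I,b)$ such that $S$ is a known suffix, $I\in\mathrm{Fr}(g(S))$, and each $b_i$ is the maximum of some dyadic interval containing $g_i(S)$. A word $w$ is *suspicious* for this decoder if
$$g_i(S)<\theta_i^I(w)\le b_i\quad\text{for some } i.$$

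A *trie for $I$* is a prefix-closed set of words, its *nodes*, with a *default* character $h(w)$ at each node $w$. A decoder with box $I$ runs in the trie as follows. It starts at $w=\varepsilon$ and scans $S$ from left to right. On reading $c$, it moves to $wc$ if $c=h(w)$ or if $wc$ is not suspicious. Otherwise it skips $c$. Its *output* is the word at which it ends, a subsequence of $S$.

The trie is *complete* if every decoder with box $I$ visits only nodes. A word is *decoded* in the trie if it is a prefix of the output of such a decoder.

**Definition 5 (cells).** Let $w$ be a word whose proper prefixes are all nodes. A *light step* of $w$ is a prefix $w'd$ of $w$ with $d\ne h(w')$. Each light step *marks* the two words $w'd$ and $w'h(w')$. A *cell* of $w$ is a box whose $i$-th side, for each $i$, is a maximal dyadic interval $J\subseteq I_i$ such that no marked word has its $i$-th threshold in $(\min J,\max J]$.

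The condition on $J$ holds for singletons and passes to subintervals, so the cells of $w$ partition $I$. Every side other than $I_i$ is a half of a dyadic interval containing a marked threshold. Hence
$$\text{a word with } L \text{ light steps has at most } (4L\lambda+1)^k \text{ cells.}\tag{2}$$

The following lemma is the core of the paper.

**Lemma 6 (decoding).** *Let $v$ be rigid for $x$, and consider a complete trie for $I=F(x,v)$. Let $w$ be a prefix of $v$ whose proper prefixes are nodes, and let $C$ be the cell of $w$ containing $x$. Suppose that a known suffix $S_0$ contains $v$ and fits after some $x'\in C$. Then $w$ is a prefix of the output of a decoder $(S,I,b)$ in which $S$ is a suffix of $S_0$.*

*Proof.* If $v=\varepsilon$, let $S=\varepsilon$. Otherwise, let $S$ be the suffix of $S_0$ starting at the first occurrence of the first character of $v$. Put $z=g(S)$. Then $v\subset S$ and $x'\le z\le g(v)$, so $I\in\mathrm{Fr}(z)$ by Lemma 2(b).

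Let $b_i=\max C_i$ if $z_i\in C_i$, and $b_i=z_i$ otherwise. Then $(S,I,b)$ is a decoder. Each interval $(z_i,b_i]$ is empty or contained in $(\min C_i,\max C_i]$, so **no marked word is suspicious**.

We show by induction that, for each prefix $v_1$ of $w$, the decoder arrives at $v_1$ on finishing the shortest prefix of $S$ that contains $v_1$. This holds for $\varepsilon$. Suppose it holds for a proper prefix $v_1$ of $w$, and write $v=v_1dv_2$. The unread part of $S$ contains $dv_2$.

Consider a character $c$ that precedes the first $d$ in this unread part. Then $v_1\neq\varepsilon$, by the choice of $S$, and $v_1cdv_2\subset S$. By rigidity, $g_i(v_1cdv_2)<x_i$ for some $i$. Since $v$ fits after $m(I)\ge x$, Lemma 3 gives
$$z_i\le g_i(v_1cdv_2)<\theta_i^I(v_1c)\le x_i.$$
As $\min C_i\le x'_i\le z_i<x_i\le\max C_i$, we have $b_i=\max C_i\ge x_i$. Thus $v_1c$ is suspicious, and so it is not marked. If $c$ were $h(v_1)$, then $v_1d$ would be a light step and would mark $v_1c$. Hence $c\ne h(v_1)$, and the decoder skips $c$.

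The decoder then reads $d$. Either $d=h(v_1)$, or $v_1d$ is marked and therefore not suspicious. In both cases it moves to $v_1d$. ∎

### 3.2 Incremental Construction

The dictionary has a trie $\mathcal T_{r,I}$ for each *layer* $r\in\{0,\dots,n\}$ and each box $I$. Only nonempty tries are stored. Layer 0 will recover the end of a lost solution, and the later layers will extend that word to the left.

The *members* of $\mathcal T_{r,I}$ are all decoders with box $I$, together with some fixed words called *seeds*. A seed moves down the trie along its own characters. Each member belongs to a known MCS: the decoders of $Z$ are those on suffixes of $Z$, and its seeds are defined next. Layer 0 has no seeds.

**Stages and seeds.** A *stage* of a known MCS $Z$ in layer $r$ is a triple $(I,w,y)$ such that:

- $w$ is a prefix of the output, in $\mathcal T_{r,I}$, of a decoder of $Z$;
- $y=y_s(m(I'),w)$ for some $s$, some suffix $S$ of $Z$, and some $I'\in\mathrm{Fr}(g(S))$ whose corner $w$ fits after.

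For each such stage with $r<n$, each character $d$ such that $dyw$ is common, and each $I''\in\mathrm{Fr}(g(dyw))$, the word $dyw$ is a seed of $Z$ in $\mathcal T_{r+1,I''}$.

**Requests.** A *request* is a pair consisting of a box and a word. The requests of $Z$ are the following, with cells taken in the trie concerned.

- **R1.** $(I',\varepsilon)$, for each suffix $S$ of $Z$, each $I\in\mathrm{Fr}(g(S))$, each character $c$, and each $c$-child $I'$ of $I$.
- **R2.** $(C,\varepsilon)$, for each prefix $w$ of the output of a decoder of $Z$ in layer 0, each character $d$, and each cell $C$ of $wd$.
- **R3.** $(C\cap I',\,y'w)$, for each stage $(I,w,y)$ of $Z$, each word $y'$ obtained by inserting one character into $y$ such that $y'w$ is common, each cell $C$ of $w$, and each $I'\in\mathrm{Fr}(g(y'w))$ that meets $C$.
- **R4.** $(C,w)$, for each seed $w$ of $Z$ and each cell $C$ of $w$.

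**Choosing the defaults.** By (2), we need every word to have few light steps, even as new solutions arrive. We group the known MCSs into *batches* as in a binary counter. When the $M$-th one arrives, let $2^a$ be the largest power of two dividing $M$. The last $2^a$ solutions form a new batch. The batches to which they belonged, which are the youngest ones, are dissolved, and the nodes those batches created are deleted.

We insert the new batch layer by layer, from $0$ to $n$. In each trie, its members move down together from $\varepsilon$. At each word $w$ reached by some of them, we do the following.

1. Each of these members makes a *proposal*, if it can. A seed proposes its next character. A decoder proposes its first unread character $c$ such that $wc$ is not suspicious.
2. If $w$ is not yet a node, the batch creates it, and sets $h(w)$ to a most frequent proposal, or to any character if there is none. An existing default is left unchanged.
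3. Each member moves to a child or stops, according to its own rule.

Finally we *issue* all requests of the solutions in the batch. Issued requests are never withdrawn.

A member visits only nodes created by its own batch or by older ones. Dissolving younger batches therefore does not change its path or the defaults along it. So, after each update, **every trie is complete, and every request of every known MCS, as defined by the current tries, has been issued.**

### 3.3 Size of the Dictionary

**Lemma 7.** *For $M\le M_0$, the time spent on the first $M$ updates and the number of requests they issue are at most $M$ times a small quantity.*

*Proof.* In each layer, an MCS has at most $(n+1)\lambda^k(\lambda+1)^k$ decoders. Each decoder gives at most $(n+1)^3\lambda^k$ stages, through the choice of $w$, $s$, $S$ and $I'$. Each stage gives at most $n\lambda^k$ seeds. Seeds do not give stages, so these numbers do not compound from one layer to the next. A batch thus has at most $N=Mn^{O(1)}\lambda^{O(k)}$ members, and both $\log M$ and $\log N$ are $O(k\lambda)$.

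Consider a path from the root of a trie. A node is at least as old as its children, so the nodes created by one batch are consecutive on the path. Suppose that one batch created both $w$ and $wd$, with $d\ne h(w)$. Each of its members that moved to $wd$ proposed $d$ at $w$. Since $h(w)$ is a most frequent proposal, these are at most half of its members at $w$.

The path therefore has at most $\log_2N$ light steps within each batch, and at most one more at each change of batch. There are at most $\log_2M+1$ batches. Hence a node, or a node followed by one character, has $O(k^2\lambda^2)$ light steps. By (2), it has $(k\lambda)^{O(k)}$ cells.

It follows that each MCS has a small number of members and requests, computable in small time. Each MCS is inserted at most $\log_2M+1$ times, and deletions are charged to insertions. ∎

## 4 Enumeration with Fixed-Parameter Delay

### 4.1 The Search

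The search maintains a set of common words called *candidates*, some of which are *representatives*. The empty word is both. Whenever $u$ becomes a representative, every common word $uc$ becomes a candidate. In particular, every prefix of a candidate is a candidate.

An issued request $(B,w)$ is *pending at length $j$* if it has not been served at that length and some candidate $u$ has $|u|=j$ and $p(u)\in B$. The search runs as follows.

1. Extend $\varepsilon$ to an MCS, add it to the known list, and update the dictionary.
2. While some request $(B,w)$ is pending at some length $j$, serve it:
   - (a) Choose a candidate $u$ with $|u|=j$ and $p(u)\in B$, and make it a representative.
   - (b) If $uw$ is common, extend it to an MCS. If this MCS is new, add it to the known list and update the dictionary.

When the search stops, the following holds.

> $(\ast)$ For every issued request $(B,w)$ and every candidate $u$ with $p(u)\in B$, there is a representative $u'$ with $|u'|=|u|$ and $p(u')\in B$, such that $u'w$ is covered if it is common.

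**Complexity.** A request is served at most $n+1$ times. Each service creates at most one representative and at most $n$ candidates. To detect pending requests, we keep a balanced search tree whose keys are pairs of a box and a length. An entry holds one matching candidate, if there is any, and the requests waiting for one. A new candidate is entered under its $(\lambda+1)^k$ keys, and a new request under $n+1$ keys.

Each request therefore costs a small amount of time. By Lemma 7, for $1\le M<M_0$, the search finds its $(M+1)$-th solution or stops within $M$ times a small number of steps.

### 4.2 Correctness

Suppose that the search has stopped and that some MCS is unknown. We derive a contradiction. A *witness of layer $r$* is a pair $(u,w)$ such that:

- $u$ is a candidate and $|u|+r\le n$;
- $uw$ is common and not covered;
- $w$ is rigid for $p(u)$ and is decoded in $\mathcal T_{r,F(p(u),w)}$.

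**Lemma 8.** *There is a witness of layer 0.*

*Proof.* Call a representative $u$ *bad* if $uv$ is common and not covered for some $v$. An unknown MCS is not covered, so $\varepsilon$ is bad. Let $u_0$ be a longest bad representative, and let $v_0$ be a longest word such that $u_0v_0$ is common and not covered.

If $v_0=\varepsilon$, then $(u_0,\varepsilon)$ is a witness, because Lemma 2(b) gives a decoder on the empty suffix with box $F(p(u_0),\varepsilon)$.

Otherwise write $v_0=dv$, and put $u=u_0d$ and $x=p(u)$. Then $u$ is a candidate. A supersequence of an uncovered word is uncovered, so the choice of $v_0$ makes $v$ rigid for $x$. No representative of length $|u|$ is bad. Together with $(\ast)$ and (1), this gives:

> $(\dagger)$ If $x$ lies in the box $B$ of an issued request, and a word $v'$ fits after every point of $B$, then some known suffix contains $v'$ and fits after a point of $B$.

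*Step 1: finding the frame.* We claim that, for each suffix $v'$ of $v$, some known suffix $S$ satisfies $F(x,v')\in\mathrm{Fr}(g(S))$. For $v'=\varepsilon$, take $S=\varepsilon$.

Suppose the claim holds for $v'$, and let $cv'$ be the next longer suffix of $v$. By Lemma 2(c), the box $B=F(x,cv')$ was requested under R1. By Lemma 2(a) and $(\dagger)$, some known suffix $S$ contains $cv'$ and fits after some $x'\in B$. Thus $x'\le g(S)\le g(cv')$, and Lemma 2(b) gives $B\in\mathrm{Fr}(g(S))$.

*Step 2: decoding $v$.* Let $I=F(x,v)$. By Step 1, some decoder has box $I$, so $\varepsilon$ is decoded in $\mathcal T_{0,I}$.

Suppose that $w$ is decoded there and that $wc$ is a prefix of $v$. The cell $C$ of $wc$ containing $x$ was requested under R2. Since $C\subseteq I$, the word $v$ fits after every point of $C$. By $(\dagger)$, some known suffix contains $v$ and fits after a point of $C$. Lemma 6 shows that $wc$ is decoded.

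By induction $v$ is decoded, and $(u,v)$ is a witness. ∎

**Lemma 9.** *If $(u,w)$ is a witness of layer $r$, then $u\ne\varepsilon$, and there is a witness $(u_1,w_1)$ of layer $r+1$ with $|u_1|=|u|-1$.*

*Proof.* A decoded word is a subsequence of a known suffix, so $w$ is covered. As $uw$ is not, $u\ne\varepsilon$, and hence $r<n$.

Put $x=p(u)$ and $I=F(x,w)$. Let $C$ be the cell of $w$ in $\mathcal T_{r,I}$ that contains $x$. Let $y_0,\dots,y_t$ be the whole sequence $y_s(x,w)$, and put $I^s=F(x,y_sw)$.

*Step 1: filling the gap.* We show that, for each $s\le t$, some known MCS $Z$ satisfies both of the following:

1. $w$ is a prefix of the output, in $\mathcal T_{r,I}$, of a decoder of $Z$;
2. $I^s\in\mathrm{Fr}(g(S))$ for some suffix $S$ of $Z$.

Since $x\le m(I^s)\le g(y_sw)$, Lemma 4 gives $y_s=y_s(m(I^s),w)$. Properties 1 and 2 therefore imply that $(I,w,y_s)$ is a stage of $Z$ in layer $r$.

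For $s=0$ we have $I^0=I$, and any decoder whose output starts with $w$ provides both properties.

Suppose they hold for some $s<t$. By Lemma 2(b), $I^{s+1}\in\mathrm{Fr}(g(y_{s+1}w))$. So $(C\cap I^{s+1},y_{s+1}w)$ was requested under R3, and its box contains $x$. Let $u'$ be the representative given by $(\ast)$. The word $u'y_{s+1}w$ is common by Lemma 2(a), and hence covered. By (1), a suffix $S$ of some known MCS $Z$ satisfies
$$y_{s+1}w\subset S,\qquad p(u')\le g(S)\le g(y_{s+1}w).$$
As $p(u')\in I^{s+1}$, Lemma 2(b) gives property 2 for $s+1$. As $p(u')\in C$ and $w\subset S$, Lemma 6, applied with $v=w$ and $S_0=S$, gives property 1 for the same $Z$.

*Step 2: absorbing one character.* Write $u=u_1d$, and put $w_1=dy_tw$. Then $u_1$ is a candidate. The word $u_1w_1=uy_tw$ is common, and it is not covered because it contains $uw$.

We check that $w_1$ is rigid for $p(u_1)$. Otherwise, some insertion into $y_tw$ would give a word that fits after $x$. If the insertion is within $y_t$ or at either end of it, the greedy filling would not have ended. In the remaining case it comes after the first character of $w$, and deleting $y_t$ contradicts the rigidity of $w$.

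Let $I'=F(p(u_1),w_1)$, which belongs to $\mathrm{Fr}(g(w_1))$. By Step 1, $(I,w,y_t)$ is a stage in layer $r$, so $w_1$ is a seed in $\mathcal T_{r+1,I'}$. Let $C'$ be its cell containing $p(u_1)$. The request $(C',w_1)$ was issued under R4. By $(\ast)$ and Lemma 2(a), some $u'$ with $p(u')\in C'$ has $u'w_1$ covered. By (1) and Lemma 6, $w_1$ is decoded in $\mathcal T_{r+1,I'}$. Thus $(u_1,w_1)$ is a witness of layer $r+1$. ∎

**Corollary 10 (Correctness).** *When the search stops, every MCS is known.*

*Proof.* Otherwise Lemmas 8 and 9 give an infinite sequence of witnesses whose first components have strictly decreasing lengths. ∎

### 4.3 Delay and Consequences

**Theorem 11.** *The MCSs of $k$ strings of length at most $n$, over any alphabet, can be listed deterministically and without repetition with delay*
$$n^{O(1)}(k\log n)^{O(k)}\ \le\ k^{O(k)}n^{O(1)}.$$
*The bound includes the time before the first output and after the last.*

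*Proof.* Run the search of Section 4.1. If it stops with fewer than $M_0$ solutions, it has found all of them, by Corollary 10. If it reaches $M_0$ solutions, abandon it and run the algorithm of Lemma 1, discarding the solutions already found. The preprocessing and the discarded solutions cost $M_0(kn)^{O(1)}$ time in total.

Hence there is an explicit small bound $D=D(k,n)$ with two properties. For every $M$, the $M$-th solution, if it exists, is found within $MD$ steps. If there are $M$ solutions in all, the computation ends within $MD$ steps. Store the solutions in a queue and release the $M$-th at step $MD$. The delay is then $O(D)$.

Finally, $\lambda^a\le a!\,e^\lambda\le a^an^{O(1)}$ for every integer $a\ge1$. Taking $a=O(k)$ gives $D\le k^{O(k)}n^{O(1)}$. ∎

Stopping after $q+1$ outputs decides whether there are more than $q$ MCSs in time $(q+1)k^{O(k)}n^{O(1)}$. It also finds an MCS outside a given list of $q$, if there is one. Running to the end builds a trie of all $M$ MCSs, and in particular finds an LCS, in time $Mk^{O(k)}n^{O(1)}$.

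The *support* of a word is the set of indices $i$ such that $X_i$ contains it. A word is *closed* if every proper supersequence has a smaller support.

**Corollary 12.** *For any threshold $\tau\ge1$, the closed words whose support has size at least $\tau$ can be listed with delay $k^{O(k)}n^{O(1)}$.*

*Proof.* A closed word is an MCS of the strings in its support. Conversely, an MCS of the strings indexed by a set $K$ is closed, since every proper supersequence loses an index of $K$. The required words are thus the MCSs of the subfamilies with $|K|\ge\tau$, where a single string is its own only MCS.

List these subfamilies' MCSs in turn by Theorem 11, and discard repetitions. Each word occurs at most $2^k$ times, so the $M$-th distinct word is found within $Mk^{O(k)}n^{O(1)}$ steps. The total time is bounded in the same way. Use a queue as before. ∎

**Remark 13.** The dependence on $k$ is optimal up to the factor $\log k$ in the exponent. From a 3-CNF formula with $\nu$ variables and $\mu$ clauses, Buzzega et al. [4, Section 3] construct $\mu+1$ strings of polynomial length and $\nu$ of their MCSs, such that a further MCS exists iff the formula is satisfiable. Delay $2^{o(k)}n^{O(1)}$ would then solve 3-SAT in time $2^{o(\mu)}$, contradicting the Exponential Time Hypothesis [12].

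## 5 Conclusions

Listing all MCSs of $k$ strings is fixed-parameter tractable per solution, although finding a longest one is W[1]-hard. The algorithm avoids the $k$-dimensional table by working only near the solutions it has found, and by recovering from those solutions whatever its approximate merging loses. We leave open whether the delay can be reduced to $2^{O(k)}n^{O(1)}$, and whether fixed-parameter delay is possible in space $f(k)n^{O(1)}$.
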